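\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Po}{\mathrm{Po}}

\title{Modular convergence law for uniform attachment random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the uniform attachment graph $G_{n,m}$, each new vertex is joined to $m$ distinct, uniformly chosen earlier vertices. Malyshkin and Zhukovskii proved the convergence law for first-order sentences with at most $m-2$ variables and conjectured that the restriction is unnecessary. We prove a stronger form of this conjecture. For all $m$ and $M$, the probability of any first-order sentence with quantifiers that count modulo $M$ converges along each residue class of $n$ modulo $M$, with error $O(n^{-c})$. For $m\geq2$ we also show that $c>0$ cannot be chosen independently of the sentence, that the convergence law fails for existential monadic second-order logic, and that the probability of some monadic second-order sentence converges along no arithmetic progression.
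\end{abstract}

\section{Introduction}

By the theorem of Glebskii, Kogan, Liogon'kii and Talanov~\cite{GKLT} and Fagin~\cite{Fagin}, a first-order (FO) property holds either for almost all or for almost no graphs on $[n]:=\{1,\ldots,n\}$. In sparse random graphs the probability of such a property may have no limit at all, as Shelah and Spencer~\cite{SS} showed for $G(n,n^{-\alpha})$ with rational $\alpha\in(0,1)$. Convergence is also lost once the logic can count modulo $2$, since it can then say that $n$ is even. Kolaitis and Kopparty~\cite{KoKo} proved that, for $G(n,p)$ with constant $p$ and counting modulo a prime, convergence is restored along each residue class. We prove a law of this kind for uniform attachment graphs, for every modulus and with a polynomial error term.

FO formulas about graphs are built from the relations $x=y$ and $x\sim y$ (adjacency) by Boolean connectives and quantifiers over vertices; see~\cite{Libkin}. For $M\geq1$, the logic $\FO[M]$ also has the quantifiers $\exists^{a\bmod M}x$, which say that the number of suitable vertices $x$ is congruent to $a$ modulo $M$. Thus $\FO[1]$ is equivalent to FO. Monadic second-order (MSO) logic extends FO by quantifiers over sets of vertices. Its existential fragment EMSO consists of the sentences $\exists X_1\ldots\exists X_s\,\psi$ in which $\psi$ has no set quantifiers. A random graph obeys the {\it convergence law} for a logic if the probability of each sentence of that logic has a limit as $n\to\infty$.

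The {\it uniform attachment graph} $G_{n,m}$ has vertex set $[n]$. Every vertex $v$ independently lists $[v-1]$ in a uniformly random order and sends edges to the first $\min\{m,v-1\}$ entries, its {\it out-neighbors}. So the process starts from the complete graph on $[m]$, and each later vertex chooses $m$ distinct earlier ones.

The logic of attachment models was first considered by Kleinberg and Kleinberg~\cite{KK}. Malyshkin and Zhukovskii~\cite{MZ21} showed that $G_{n,1}$ obeys the MSO zero-one law, and that the FO zero-one law fails for $m\geq2$. In~\cite{MZ22} they proved the convergence law for FO sentences with at most $m-2$ variables and conjectured it for all FO sentences. In~\cite{MZ25} they proved it for a variant with bounded degrees, and described the original problem as open. The closest earlier result is in a preprint of \"Ozdemir~\cite{Oz}. It gives the FO convergence law for a family of sequential preferential attachment multigraphs, which includes uniform attachment with $m$ independent choices (repetitions allowed). That theorem asserts the existence of limits, without a rate and without counting quantifiers.

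Our main result is the following.

\begin{theorem}\label{main}
Let $m,M\geq1$ and let $\varphi$ be an $\FO[M]$ sentence. There exist $c>0$ and $p_0,\ldots,p_{M-1}\in[0,1]$ such that
$$
\Pr(G_{n,m}\models\varphi)=p_{n\bmod M}+O(n^{-c}).
$$
In particular, $G_{n,m}$ obeys the FO convergence law for every $m$.
\end{theorem}

The second theorem shows that the rate cannot be made uniform and that the law does not extend to monadic logic.

\begin{theorem}\label{sharp}
Let $m\geq2$.
\begin{enumerate}
\item For every $\varepsilon>0$, there is an FO sentence whose probability on $G_{n,m}$ tends to $0$ but is at least $n^{-\varepsilon}$ for all large $n$.
\item There is an EMSO sentence whose probability is $0$ for odd $n$ and at least $1/2$ for large even $n$.
\item There is an MSO sentence whose probability has lower limit $0$ and upper limit $1$ along every infinite arithmetic progression.
\end{enumerate}
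\end{theorem}

{\it Remark}. Together with~\cite{MZ21}, Theorem~\ref{sharp} shows that $G_{n,m}$ obeys the MSO (or EMSO) convergence law if and only if $m=1$. The last sentence of Theorem~\ref{main} is the conjecture of~\cite{MZ22}, and it is the counterpart for $G_{n,m}$ of \"Ozdemir's theorem. Our proof does not rely on~\cite{Oz}.

\medskip

As in~\cite{MZ22,MZ25}, we treat separately tree neighborhoods, neighborhoods of isolated short cycles, and an initial part of the graph. The papers~\cite{MZ25,Oz} follow the evolution of these parts by Markov chains, whereas we approximate their joint law at time $n$ directly. The branching process that we use is the uniform case of the local limit of Berger, Borgs, Chayes and Saberi~\cite{BBCS}. Our Poisson approximation uses the coupling idea of the Stein--Chen method~\cite{BHJ}, which Bj\"orklund, Holmgren, Janson and Lo~\cite{BHJL} applied to cycle counts in uniform attachment multigraphs.

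Section~\ref{sec:proof} derives Theorem~\ref{main} from two lemmas. The first, proved in Section~\ref{sec:local}, concerns tree neighborhoods and the neighborhood of all short cycles. The second, proved in Section~\ref{sec:count}, determines the law of the global vertex counts modulo $M$. Theorem~\ref{sharp} is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:disc} contains open questions.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $m$ and $M$, and write $G_n=G_{n,m}$. A quantity is {\it negligible} if it is $O(n^{-c})$ for some $c>0$.

The {\it $r$-neighborhood} of a vertex $x$ is the subgraph induced on the vertices within distance $r$ of $x$. A formula $\psi(x)$ is {\it $r$-local} if it always has the same truth value in a graph as in the $r$-neighborhood of $x$. We use Gaifman's normal form~\cite{Gaifman}, as extended to modular counting by Kuske and Schweikardt~\cite{KuSc}.

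\begin{theorem}[\cite{Gaifman,KuSc}]\label{normal}
For every $\FO[M]$ sentence $\varphi$, there are $r\geq1$ and $r$-local $\FO[M]$ formulas $\psi_1(x),\ldots,\psi_J(x)$ such that, on finite graphs, $\varphi$ is equivalent to a Boolean combination of sentences of two kinds:
\begin{itemize}
\item[(a)] there are $s$ vertices satisfying $\psi_j$ at pairwise distances greater than $d$, where $d\leq2r$;
\item[(b)] $\exists^{a\bmod M}x\,\psi_j(x)$.
\end{itemize}
\end{theorem}

We also need an operation that a given sentence cannot detect. Consider a graph, possibly with some distinguished vertices that are named by constants. A {\it piece} is a subgraph without distinguished vertices which is either a component, or a rooted tree joined to the rest of the graph by a single edge at its root. Disjoint pieces are {\it twins} if they are isomorphic components, or isomorphic rooted trees joined to the same vertex. For $k\geq1$, a {\it $k$-duplication} adds $M$ new twins to a family of $k$ twins. A function of graphs is {\it $k$-stable} if it is invariant under isomorphisms and $k$-duplications. It is {\it stable} if it is $k$-stable for some $k$, and hence for all larger $k$.

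\begin{lemma}\label{dup}
The truth value of an $\FO[M]$ sentence of quantifier depth at most $k$ is $k$-stable.
\end{lemma}

\begin{proof}
Let $G'$ be obtained from $G$ by a $k$-duplication. We show by induction that a formula of depth $q$ has the same value in $G$ and $G'$ on every tuple $\bar a$ from $G$ that misses at least $q$ of the $k$ twins. Only the quantifier step needs an argument. By induction, a vertex of $G$ is a witness in $G$ if and only if it is a witness in $G'$. Fix an old twin missed by $\bar a$. Any new twin can be exchanged with it by an automorphism of $G'$ fixing $\bar a$, so the two contain equally many witnesses. Hence the numbers of witnesses in $G$ and $G'$ are congruent modulo $M$, and they vanish simultaneously.
\end{proof}

Fix $\varphi$, take $r,\psi_1,\ldots,\psi_J$ from Theorem~\ref{normal}, and put $R=2r+1$. For a set or a vertex $S$, the {\it ball} $\B_d(G,S)$ is the graph formed by $S$ and all edges of $G$ with an end at distance less than $d$ from $S$. Its {\it interior} is the set of vertices at distance less than $d$ from $S$. A cycle is {\it short} if its length is at most $R$. For a graph $G$ with distinguished vertices $1,\ldots,m$, let $Z(G)$ consist of $[m]$ and all vertices of short cycles, and let
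$$
U(G)=\B_R(G,Z(G)).
$$

For $d\geq1$, a rooted tree of depth at most $d$ is {\it $(d,j)$-admissible} if it has an orientation in which the root has out-degree $j$ and all other vertices of depth less than $d$ have out-degree $m$. A single vertex is $(0,j)$-admissible for all $j$.

\begin{lemma}\label{local}
\begin{enumerate}
\item If $\psi_j$ holds at the root of some $(r,m)$-admissible tree, then every sentence of kind (a) involving $\psi_j$ fails on $G_n$ with negligible probability.
\item If $f$ is a stable function with finitely many values, then the law of $f(U(G_n))$ converges, with negligible error.
\end{enumerate}
\end{lemma}

Let $\A=(\Z/M\Z)^J$. For a rooted tree $T$, let $\gamma(T)\in\A$ be the $0$--$1$ vector of the truth values of $\psi_1,\ldots,\psi_J$ at its root. The {\it unfolding} $T(G,x)$ is the rooted tree of non-backtracking walks of length at most $r$ that start at $x$. Put
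$$
\Gamma(G)=\sum_{x\in V(G)}\gamma(T(G,x))\in\A .
$$
Finally, let $G^+$ be obtained from $G$ by adding a copy of $K_{2m+1}$ and joining each $i\in[m]$ to the first $m-i+1$ vertices of this copy. The purpose of this is that $G_n^+$ has an orientation with all out-degrees equal to $m$: orient $K_{2m+1}$ as a regular tournament, the joining edges towards it, and the edges of $G_n$ towards their smaller ends.

\begin{lemma}\label{count}
There are a subgroup $H\leq\A$ and elements $g_0,g\in\A$ such that the total variation distance between
$$
\bigl(U(G_n),\,\Gamma(G_n^+)\bigr)\qquad\text{and}\qquad\bigl(U(G_n),\,g_0+ng+\xi\bigr)
$$
is negligible, where $\xi$ is uniform on $H$ and independent of $G_n$. Moreover, $\Gamma$ is stable.
\end{lemma}

We now deduce Theorem~\ref{main}. Call a vertex {\it near} if it is within distance $r$ of $Z(G)$, and {\it far} otherwise. The $r$-neighborhood of a far vertex misses $[m]$. It is a tree, since otherwise a breadth-first search would find a short cycle in it. In $G_n$ this tree is $(r,m)$-admissible. The graph $U(G)$ contains every edge with an end within distance $2r$ of $Z(G)$. Therefore $G$ and $U(G)$ have the same near vertices, with the same $r$-neighborhoods, and distances up to $2r$ between near vertices agree in the two graphs.

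Consider a sentence of kind (a). If Lemma~\ref{local}(1) applies, the sentence is true outside an event of negligible probability. Otherwise no far vertex of $G_n$ satisfies $\psi_j$. Then the sentence holds in $G_n$ if and only if it holds in $U(G_n)$ with all $s$ vertices required to be near. By Lemma~\ref{dup}, this is a stable function of $U(G_n)$.

Sentences of kind (b) are decided by the vector $\Psi(G)\in\A$ that counts the vertices satisfying $\psi_1,\ldots,\psi_J$. The function $D(G)=\Psi(G)-\Gamma(G^+)$ is stable by Lemmas~\ref{dup} and~\ref{count}. A far vertex contributes $0$ to $D$, both in $G$ and in $U(G)$, because its unfolding is its $r$-neighborhood. Near vertices and the vertices of $K_{2m+1}$ contribute equally to $D(G)$ and $D(U(G))$. Hence
$$
\Psi(G_n)=D(U(G_n))+\Gamma(G_n^+).
$$

Thus, outside an event of negligible probability, the truth value of $\varphi$ is a fixed function of $f(U(G_n))$ and $\Gamma(G_n^+)$, for some stable $f$ with finitely many values. Since $ng$ depends only on $n\bmod M$, Theorem~\ref{main} follows from Lemma~\ref{local}(2) and Lemma~\ref{count}. \qed

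\medskip

For $M=1$ the group $\A$ is trivial, so Section~\ref{sec:count} is not needed for FO sentences.

\section{Proof of Lemma~\ref{local}}\label{sec:local}

Fix $k$ such that $f$ is $k$-stable and all $\psi_j$ have quantifier depth at most $k$.

\subsection{Types of random trees}

For integers $a,b\geq0$, write $a\approx b$ if $a=b$, or if $a,b\geq k$ and $a\equiv b\pmod M$. This relation has finitely many classes and respects addition. All rooted trees have the same {\it $0$-type}. The {\it $d$-type} of a rooted tree records, for each $(d-1)$-type $\sigma$, the $\approx$-class of the number of children of the root whose subtree has $(d-1)$-type $\sigma$. There are finitely many $d$-types. By induction on $d$, two trees of depth at most $d$ with the same $d$-type can be transformed into each other by $k$-duplications and their inverses, with the root distinguished. These remain valid operations when the tree is glued by its root to another graph.

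\begin{lemma}\label{poisson}
Let $h\geq0$ be measurable and $h(t)=h_\infty+O(e^{-ct})$ on $[0,\infty)$, where $c>0$. Then the law of the $\approx$-class of a Poisson variable with mean $\int_0^th$ converges exponentially fast as $t\to\infty$.
\end{lemma}

\begin{proof}
If $h_\infty=0$, the mean converges exponentially fast, and so does the Poisson law itself. If $h_\infty>0$, the mean is $\lambda=h_\infty t+O(1)$, so a value below $k$ has exponentially small probability. Also $|\E\zeta^{\Po(\lambda)}|=e^{-\lambda(1-\mathrm{Re}\,\zeta)}$ for each $M$-th root of unity $\zeta$. Hence the residue modulo $M$ is exponentially close to uniform.
\end{proof}

For $0\leq j\leq m$ and $t\geq0$, define a random tree $\T_j(t)$ whose root has {\it age} $t$. The root has $j$ {\it older} children, whose ages exceed $t$ by independent exponential variables with mean $1$. It also has {\it younger} children, whose ages form an independent Poisson process of rate $m$ on $[0,t]$. Given these ages, the subtrees are independent. An older child of age $u$ is the root of a copy of $\T_m(u)$, and a younger child of age $u$ is the root of a copy of $\T_{m-1}(u)$. Let $\pi_{d,j}(t)$ be the law of the $d$-type of $\T_j(t)$.

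\begin{lemma}\label{types}
The law $\pi_{d,j}(t)$ is continuous in $t$ and converges exponentially fast as $t\to\infty$. For $t>0$, it gives positive mass to the type of every $(d,j)$-admissible tree.
\end{lemma}

\begin{proof}
We use induction on $d$; the case $d=0$ is trivial. The $(d-1)$-types of the older children are independent with law $\int_0^\infty\pi_{d-1,m}(t+u)e^{-u}\,du$, which converges exponentially fast. Independently of them, the numbers of younger children of the different $(d-1)$-types $\sigma$ are independent Poisson variables with means $m\int_0^t\pi_{d-1,m-1}(u)(\sigma)\,du$. The $d$-type is a function of the former types and of the $\approx$-classes of the latter numbers. So Lemma~\ref{poisson} gives the convergence, and the formulas give continuity.

In a $(d,j)$-admissible tree, $j$ children of the root carry $(d-1,m)$-admissible subtrees, and the others carry $(d-1,m-1)$-admissible ones. The same formulas therefore give positivity.
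\end{proof}

\subsection{Exploration}

The next lemma compares $G_n$ with these trees. It allows some edges of the graph to have been exposed already.

Let $a\geq n^{1/3}$ and $b=an^{-1/20}$, and let $W\subset[n]$ satisfy $|W|\leq n^{1/100}$. Consider a random graph $F$ on $[n]$ in which each $v>b$ independently sends edges to a uniform $j_v$-subset of $[v-1]\setminus W_v$. Here $W_v\subset W$ and $j_v\leq m$, with $j_v=m$ for $v\notin W$. Vertices $v\leq b$ send no edges, and we put $j_v=0$ for them. Some vertices $w\in W$ are {\it roots}. A root $w$ has a real {\it position} $x_w\in[a,n]$ such that
\begin{itemize}
\item either $\lceil x_w\rceil=w$, or $\lceil x_w\rceil>w$ and $j_w=0$;
\item no $v\leq\lceil x_w\rceil$ is allowed to choose $w$, and every $v>\lceil x_w\rceil$ outside $W$ is allowed to.
\end{itemize}

\begin{lemma}\label{explore}
Fix $L$. One can couple $F$ with independent trees $\T_{j_w}(\ln(n/x_w))$, one for each root and each cut at depth $L$, so that the following holds with probability $1-O(n^{-1/200})$. The balls $\B_L(F,w)$ are vertex-disjoint, they are isomorphic to these trees, and their non-root vertices exceed $b$ and lie outside $W$. The implied constant depends only on $m$ and $L$.
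\end{lemma}

\begin{proof}
Give a tree vertex of age $t$ the position $x=ne^{-t}$. Its older children have independent uniform positions in $(0,x)$. Its younger children form a Poisson process of intensity $m\,dy/y$ on $(x,n]$. For $0<\alpha<1$, the expected sum of $y^{-\alpha}$ over the positions of its children is thus at most $(\frac m{1-\alpha}+\frac m\alpha)x^{-\alpha}$. So the expected sum over the whole forest is $O(|W|a^{-\alpha})$. With $\alpha=1/2$, this shows that a position at most $b$ occurs with probability $O(n^{1/100-1/40})$. With $\alpha=1/200$, it shows that the forest has expected size $O(n^{3/200})$. Hence its size exceeds $s=n^{1/50}$ with probability $O(n^{-1/200})$.

Explore the forest and $F$ together in breadth-first order, matching a non-root vertex of position $x$ with $\lceil x\rceil$. One step reveals the children of a tree vertex of depth less than $L$ and position $x$, and all new edges of $F$ at the matching vertex $u$. The step {\it succeeds} if the rounded positions of the children are distinct, are exactly the new neighbors of $u$, and avoid the set $Q$ consisting of $W$ and the vertices found earlier. We stop if a step fails, if more than $s$ vertices are found, or if a position at most $b$ appears. So $|Q|\leq2s$ and $x>b$ at every step.

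Given the history, the sets of out-neighbors are still independent. Each is uniform subject to containing its revealed elements and avoiding a subset of $Q$. This has three consequences.
\begin{itemize}
\item The number of unrevealed out-neighbors of $u$ equals the number of older children. They can be coupled to coincide with the rounded positions of these children, and to avoid $Q$, with probability $1-O(s/x)$.
\item The vertices $v>\lceil x\rceil$ outside $Q$ choose $u$ independently, with probabilities $m/(v-O(s))$. Each such indicator is within total variation distance $O(s/v^2)$ of the number of Poisson points in $(v-1,v]$.
\item With probability $1-O(s/x)$, no vertex of $Q$ sends a new edge to $u$, and no Poisson point falls in $(x,\lceil x\rceil]$ or in an interval $(v-1,v]$ with $v\in Q$.
\end{itemize}
So each step can be coupled to fail with probability $O(s/b)$. The total is $O(s^2/b)=O(n^{-1/5})$.
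\end{proof}

Unless stated otherwise, we apply Lemma~\ref{explore} with all vertices of $W$ as roots and with $x_w=w$. In that case the balls contain only vertices larger than $b$, so restoring the edges sent by vertices $v\leq b$ does not change them.

\begin{proof}[Proof of Lemma~\ref{local}(1)]
Let $W$ consist of $\lfloor\ln^2n\rfloor$ vertices in $[n/2,3n/4]$. Apply Lemma~\ref{explore} to $G_n$ with $a=n/2$ and $L=r+1$. When the coupling succeeds, the vertices of $W$ are at pairwise distances greater than $2r$, and their $r$-neighborhoods are the independent random trees cut at depth $r$. By Lemma~\ref{types}, each of these trees has the $r$-type of the given admissible tree with probability bounded away from $0$. Its root then satisfies $\psi_j$ by Lemma~\ref{dup}. The probability of having fewer than a fixed number of such roots is negligible.
\end{proof}

\subsection{The neighborhood of short cycles}\label{sec:cycles}

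We turn to Lemma~\ref{local}(2), starting with two estimates. The degree of a vertex is at most $m$ plus a sum of independent indicators of total mean $O(\ln n)$. By Chernoff's bound, the maximum degree $\Delta_n$ satisfies
\begin{equation}\label{deg}
\Pr(\Delta_n>\ln^2n)=n^{-\omega(1)}.
\end{equation}
Next, let $C$ be a cycle whose vertices are distinct positive numbers. Multiplying along the two arcs from its smallest vertex to its largest one gives
\begin{equation}\label{cyc}
\prod_{uv\in E(C)}\frac1{\max\{u,v\}}
=\prod_{v\in C}\frac1v\prod_{uv\in E(C)}\sqrt{\frac{\min\{u,v\}}{\max\{u,v\}}}
\leq\frac{\min C}{\max C}\prod_{v\in C}\frac1v .
\end{equation}
For a short cycle on vertices of $[n]$, $\Pr(C\subset G_n)$ is at most a constant times the left side. So the expected number of $\ell$-cycles with smallest vertex $u$ and largest vertex $v$ is $O(v^{-2}\ln^{\ell-2}(v/u))$. Summing, we find that $G_n$ has $O(\ln n)$ short cycles in expectation.

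Let $2^i\leq n\leq2^{i+1}$, and put
$$
N=\lfloor2^{i/2}\rfloor,\qquad N'=\lfloor2^{3i/5}\rfloor,\qquad\eta=n^{-1/300},\qquad Y=\B_R(G_n,Z(G_N)).
$$
A short cycle is {\it late} if it is not contained in $[N]$. A late cycle $C$ is {\it regular} if $\B_R(G_n,V(C))$ is unicyclic and has at most $n^{1/100}$ vertices, all larger than $n^{1/3}$. The {\it type} of a regular cycle is the cyclic sequence of the $R$-types of the trees that hang from it in this ball, up to rotation and reflection. Let $X_\tau$ count the regular cycles of type $\tau$, and let $X=(X_\tau)$. For $m=1$ there are no cycles, and Steps 1 and 2 below are trivial.

\medskip\noindent{\it Step 1. Late cycles.}
Let $u_0=\lceil n^{2/5}\rceil$. The expected number of late cycles that meet $[u_0]$ is $O(u_0N^{-1}\ln^Rn)=O(\eta)$.

Fix a possible late cycle $C$ that misses $[u_0]$, and condition on $C\subset G_n$. Let $o(v)$ be the number of smaller neighbors of $v$ in $C$. Lemma~\ref{explore} applies to the remaining edges with $a=u_0$, $L=3R$ and $W=V(C)$. For $v\in W$ we let $W_v$ be the set of these smaller neighbors and $j_v=m-o(v)$, and we may take any $x_v\in(v-1,v]$. So with probability $1-O(n^{-1/200})$ the ball $\B_{3R}(G_n,V(C))$ is unicyclic and all its vertices exceed $n^{1/3}$. In that case $[m]$ and all other short cycles are at distance greater than $2R$ from $C$. Sum over $C$ and use~\eqref{deg}. It follows that the expected number of irregular late cycles is $O(\eta)$, and that with probability $1-O(\eta)$
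\begin{equation}\label{split}
U(G_n)\text{ is the disjoint union of }Y\text{ and the $R$-balls of the regular cycles.}
\end{equation}

The same coupling gives $\E X_\tau$. Let $\tau$ be a type of $\ell$-cycles. For a cyclic sequence $x\in(0,1]^\ell$ of distinct numbers, let $o_p$ be the number of neighbors of $x_p$ that are smaller than $x_p$. Put
$$
\rho(x)=\prod_{p=1}^\ell(m)_{o_p}\,x_p^{-o_p},
$$
where $(m)_o$ is the falling factorial. Let $P_\tau(x)$ be the probability that a cycle carrying independent trees $\T_{m-o_p}(-\ln x_p)$, cut at depth $R$, has type $\tau$.

For $C=v_1\ldots v_\ell$ as above, $\Pr(C\subset G_n)=\prod_p(m)_{o(v_p)}/(v_p-1)_{o(v_p)}$. Since $\sum_po_p=\ell$, this is $1+O(1/u_0)$ times the integral of $\rho$ over the cube $\prod_p(\frac{v_p-1}n,\frac{v_p}n]$. By~\eqref{cyc}, the cubes with $\max v_p>N$ in which some $v_p\leq u_0$, or two of the $v_p$ coincide, contribute $O(\eta)$ to $\int\rho$. Therefore
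$$
\E X_\tau=\frac1{2\ell}\int_{\max x_p>N/n}\rho(x)P_\tau(x)\,dx+O(\eta).
$$

Substitute $x=e^{-t}y$ with $\max y_p=1$. The measure $\rho(x)\,dx/(2\ell)$ is invariant under scaling, so it takes the form $dt\,\mu(dy)$. The measure $\mu$ is finite, because by~\eqref{cyc} its density in the coordinates $t_p=-\ln y_p$ is $O(e^{-\max t_p})$. Thus
\begin{equation}\label{mean}
\E X_\tau=\int_0^{\ln(n/N)}h_\tau(t)\,dt+O(\eta),\qquad h_\tau(t)=\int P_\tau(e^{-t}y)\,\mu(dy).
\end{equation}
All roots in the definition of $P_\tau(e^{-t}y)$ have age at least $t$. By Lemma~\ref{types}, $h_\tau(t)$ converges exponentially fast. By Lemma~\ref{poisson}, the law of the $\approx$-class of $\Po(\E X_\tau)$ converges with negligible error.

\medskip\noindent{\it Step 2. Poisson approximation, jointly with $Y$.}
We claim that, uniformly over all sets of graphs $\mathcal Y$ and all vectors $\mathbf c=(c_\tau)$ of $\approx$-classes,
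\begin{equation}\label{indep}
\Pr(Y\in\mathcal Y,\ X_\tau\in c_\tau\text{ for all }\tau)=\Pr(Y\in\mathcal Y)\prod_\tau\Pr(\Po(\E X_\tau)\in c_\tau)+O(\eta).
\end{equation}

Let $B$ be a possible labelled $R$-ball of a regular cycle $C$ of type $\tau$, and let $I$ be its interior. The event $\mathcal E_B$ that $B$ occurs as this ball says exactly that the edges of $G_n$ meeting $I$ are the edges of $B$. Build a graph $G^B$ from the same random lists as $G_n$, as follows. Include all edges of $B$, and let every $v\notin I$ complete its set of out-neighbors with the first entries of its list that lie outside $I$. Then $G^B$ has the law of $G_n$ conditioned on $\mathcal E_B$.

Let $\widehat G=G_{n,m+1}$ also be built from the same lists. Apply Lemma~\ref{explore} with $m+1$ in place of $m$, with $W=V(B)$ and $a=n^{1/3}$. With probability $1-O(n^{-1/200})$, the balls $\B_{3R}(\widehat G,w)$, $w\in V(B)$, are disjoint trees that miss $[m]$. Suppose that this happens. Then $C\not\subset G_n$. No vertex has two $\widehat G$-neighbors in $I$, so both $G_n$ and $G^B$ are subgraphs of $\widehat G\cup B$. They differ only in edges whose ends are within distance $2$ of $V(B)$ in $\widehat G\cup B$. The $3R$-ball of $V(B)$ in that graph is unicyclic, so $[m]$ and all short cycles other than $C$ are at distance greater than $2R$ from $V(B)$. Consequently $G_n$ and $G^B$ have the same short cycles apart from $C$, and the same $R$-balls around these cycles and around $[m]$. That is,
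$$
Y(G^B)=Y(G_n),\qquad X(G^B)=X(G_n)+e_\tau,
$$
where $e_\tau$ is the unit vector of the coordinate $\tau$.

For complex $z_\tau$ with $|z_\tau|\leq1$ and for $t\in[0,1]$, put
$$
\Phi(t)=\E\Bigl[\mathbf 1_{Y\in\mathcal Y}\prod_\tau(1-t+tz_\tau)^{X_\tau}\Bigr],\qquad\kappa=\sum_\tau(z_\tau-1)\E X_\tau .
$$
Differentiate, write the resulting factor $X_\tau$ as the sum of the indicators of the events $\mathcal E_B$, and use the coupling. Since $\E X_\tau=O(\ln n)$, we obtain $\Phi'(t)=\kappa\Phi(t)+O(\eta)$. As $\mathrm{Re}\,\kappa\leq0$, it follows that
$$
\Phi(1)=e^\kappa\Pr(Y\in\mathcal Y)+O(\eta)
$$
uniformly in $(z_\tau)$. The indicator of a single integer, or of a residue class, has the form $x\mapsto\int z^x\,\nu(dz)$ for a finite complex measure $\nu$ on the unit circle. Hence so does the indicator of an $\approx$-class. Integrating in each $z_\tau$ proves~\eqref{indep}.

\medskip\noindent{\it Step 3. The initial part.}
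Condition on $G_N$ and on $Y'=\B_R(G_{N'},Z(G_N))$, and let $I$ be the interior of $Y'$. By~\eqref{deg} and the bound on the number of short cycles, $\E|V(Y')|=(\ln n)^{O(1)}$. At a cost $O(\eta)$ we may thus assume that $|V(Y')|\leq n^{1/100}$.

The conditioning prescribes exactly $G_N$ and the edges of $G_{N'}$ that meet $I$. Take $a=N'$, so that $b>N$ for large $n$. The unexposed edges sent by the vertices $v>b$ form a graph $F$ as in Lemma~\ref{explore}, with $W=V(Y')$, with $W_v=I$ for $v\leq N'$, and with $W_v=\varnothing$ for $v>N'$. The roots are the vertices $w\in I$, with $j_w=0$ and $x_w=N'$. The edges of $G_n$ outside $Y'\cup F$ miss $I$ and have both ends at most $b$. Therefore, up to an error $O(\eta)$ in total variation, $Y$ is obtained from $Y'$ by attaching at each $w\in I$ an independent copy of $\T_0(\ln(n/N'))$, cut at depth $R-\mathrm{dist}_{Y'}(w,Z(G_N))$.

Suppose that membership in $\mathcal Y$ is $k$-stable. Given $Y'$, it then depends only on the types of the attached trees. By Lemma~\ref{types}, replacing the laws of these types by their limits costs $\E|I|$ times a negligible quantity, which is again negligible. The law of $(G_N,Y')$ depends only on $i$. Hence $\Pr(Y\in\mathcal Y)$ differs negligibly from a number that depends only on $i$ and $\mathcal Y$.

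\medskip\noindent{\it Step 4. Conclusion.}
When~\eqref{split} holds, $f(U(G_n))$ depends only on $Y$ and on the vector $\mathbf c$ of the classes of the $X_\tau$. For fixed $\mathbf c$ it is a $k$-stable function of $Y$. Sum~\eqref{indep} over the finitely many $\mathbf c$, and use Steps 1 and 3. For each value $y$ of $f$, we obtain numbers $q_i$ and a constant $c>0$ such that
$$
\Pr(f(U(G_n))=y)=q_i+O(2^{-ci})\qquad\text{for all }2^i\leq n\leq2^{i+1}.
$$
The value $n=2^{i+1}$ belongs to two consecutive ranges, so $q_{i+1}-q_i=O(2^{-ci})$. Thus $q_i$ converges with error $O(2^{-ci})$, which proves Lemma~\ref{local}(2). \qed

\section{Proof of Lemma~\ref{count}}\label{sec:count}

The group $H$ will be generated by the changes of $\Gamma$ caused by redirecting one edge in a tree-like part of the graph. We first show that $\Gamma(G_n^+)$ always lies in a coset of $H$ determined by $n$. Then we redirect many edges at random to show that it is nearly uniform on this coset.

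\subsection{Constructions}

{\it Stability of $\Gamma$.} In this section, let $k\geq2$ exceed the quantifier depths of all $\psi_j$, and define types using this $k$. After a $k$-duplication, the $M$ new twins are exchanged by automorphisms, so their total contribution to $\Gamma$ is $0$. If the twins are components, the old vertices keep their unfoldings. Suppose that they are trees joined to $v$. The unfolding of an old vertex then gains $M$ twins at each walk of length less than $r$ that ends at $v$. At least $k-1$ such twins are already present there, since the walk has arrived from at most one of the old ones. By Lemma~\ref{dup}, $\gamma$ does not change. So $\Gamma$ is $k$-stable.

\medskip\noindent{\it Adding an edge.} For rooted trees $T,T'$ of depth at most $2r$, let $T*T'$ be obtained by joining their roots with an edge, and put
$$
\delta(T,T')=\Gamma(T*T')-\Gamma(T)-\Gamma(T').
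$$
By stability, this depends only on the $2r$-types of $T$ and $T'$. If $T=\B_{2r}(G,u)$ and $T'=\B_{2r}(G,v)$ are disjoint trees, then
\begin{equation}\label{edge}
\Gamma(G+uv)-\Gamma(G)=\delta(T,T').
\end{equation}
Indeed, only the vertices within distance $r-1$ of $\{u,v\}$ change their unfoldings, and walks of length at most $r$ from them stay inside $T*T'$.

Let $H$ be the subgroup of $\A$ generated by the elements
\begin{equation}\label{gen}
\delta(T,T')-\delta(T,T''),
\end{equation}
where $T$ is $(2r,m-1)$-admissible and $T',T''$ are $(2r,m)$-admissible.

\medskip\noindent{\it Adding a vertex.} Let $T_1,\ldots,T_m$ be disjoint $(2r,m)$-admissible trees. Let $g(T_1,\ldots,T_m)$ be the change of $\Gamma$ when a new vertex is joined to their roots. Add first the isolated vertex and then its edges, one at a time. By~\eqref{edge}, the last edge contributes $\delta(T,T_m)$, where $T$ is $(2r,m-1)$-admissible. Neither $T$ nor the earlier contributions depend on $T_m$. So replacing $T_m$ by another admissible tree changes $g(T_1,\ldots,T_m)$ by an element of $H$. By symmetry, the same is true for each $T_i$. Hence all values $g(T_1,\ldots,T_m)$ lie in one coset $g+H$.

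\medskip\noindent{\it Covers.} A {\it $q$-fold cover} of $G$ replaces each vertex by $q$ copies, and each edge by a perfect matching between the copies of its ends. Covers preserve unfoldings, so a $q$-fold cover with $q\equiv1\pmod M$ has the same value of $\Gamma$ as $G$.

Such covers exist with arbitrarily large girth, by the following standard construction. Orient $G$ and take the vertex set $V(G)\times(\Z/(M+1)\Z)^{E(G)}$. For each edge $e$ from $u$ to $v$, join $(u,z)$ to $(v,z+\mathbf 1_e)$. A cycle of this cover projects to a closed non-backtracking walk in $G$. If its length were at most the girth of $G$, the walk would be a cycle, and going around it would change $z$. So the girth increases. Iterating gives covers of any desired girth in which $q$ is a power of $M+1$.

\subsection{The proof}

{\it The coset.} Let $n\geq m$, and take a $q$-fold cover of $G_{n+1}^+$ with $q\equiv1\pmod M$ and girth greater than $4r+2$. Deleting the $q$ copies of the vertex $n+1$ leaves a $q$-fold cover of $G_n^+$. Insert these copies again, one at a time. Each intermediate graph inherits an orientation with all out-degrees equal to $m$. By the girth condition, just before a copy is inserted, the $2r$-balls of its $m$ neighbors are disjoint $(2r,m)$-admissible trees. By~\eqref{edge}, each insertion changes $\Gamma$ by an element of $g+H$. Therefore
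$$
\Gamma(G_{n+1}^+)-\Gamma(G_n^+)\in qg+H=g+H.
$$
With $g_0=\Gamma(G_m^+)-mg$, every outcome of the process satisfies
\begin{equation}\label{coset}
\Gamma(G_n^+)\in g_0+ng+H.
\end{equation}

\noindent{\it Equidistribution.} Fix $t=\lfloor\ln^2n\rfloor$ vertices $u_1,\ldots,u_t$ in $[n/2,3n/4]$. Let $v_i$ and $v_i'$ be the $m$-th and $(m+1)$-th entries in the list of $u_i$. Let $G^-$ be $G_n$ without the edges $u_iv_i$. Form $G^*$ from $G^-$ by adding, for each $i$, either $u_iv_i$ or $u_iv_i'$, according to independent fair coins. Then $G^*$ has the same law as $G_n$.

Outside an event of negligible probability, the $3t$ vertices $u_i,v_i,v_i'$ are distinct and exceed $n^{1/3}$, and at least $t/10$ indices satisfy $v_i,v_i'\geq n/4$. Condition on such a choice. Apply Lemma~\ref{explore} to $G^-$, with $W$ the set of these $3t$ vertices, $a=n^{1/3}$, $j_{u_i}=m-1$ and $W_{u_i}=\{v_i,v_i'\}$. Combine it with Lemma~\ref{types}, for ages in $[\ln(4/3),\ln4]$, and with Chernoff's bound. For some constant $c>0$, the following hold outside an event of negligible probability:
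\begin{itemize}
\item the balls $\B_{2R}(G^-,w)$, $w\in W$, are disjoint trees that miss $[m]$;
\item every triple of $2r$-types of trees $T,T',T''$ as in~\eqref{gen} occurs at $(u_i,v_i',v_i)$ for at least $ct$ indices $i$.
\end{itemize}

Fix such $G^-$ and $v_i,v_i'$, so that only the coins are random. The added edges join the above trees in disjoint pairs. Hence $Z(G^*)$ is at distance greater than $R$ from $W$, and $U(G^*)=U(G^-)$ does not depend on the coins. By~\eqref{edge},
$$
\Gamma((G^*)^+)=\mathrm{const}+\sum_{i=1}^t\epsilon_ih_i,
$$
where the $\epsilon_i$ are independent fair bits, all $h_i$ lie in $H$, and each generator~\eqref{gen} occurs at least $ct$ times among the $h_i$.

A nontrivial character $\chi$ of $H$ satisfies $\chi(h)\neq1$ for some generator $h$. Thus
$$
\Bigl|\E\chi\Bigl(\sum_i\epsilon_ih_i\Bigr)\Bigr|\leq\Bigl|\frac{1+\chi(h)}2\Bigr|^{ct},
$$
which is negligible. So the conditional law of $\Gamma((G^*)^+)$ is negligibly far from uniform on a coset of $H$. By~\eqref{coset}, this coset is $g_0+ng+H$. Averaging over $G^-$ and $v_i,v_i'$ proves Lemma~\ref{count}. \qed

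\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}

\subsection{Slow convergence}

Call a vertex {\it rich} if it has at least $K$ neighbors of degree $m$. Let $\varphi_K$ say that no triangle contains a rich vertex. We use Section~\ref{sec:cycles} with $M=r=1$ and with $k$ equal to the quantifier depth of $\varphi_K$. The short cycles are then the triangles. Let $\lambda$ be the expected number of regular triangles with a rich vertex. By~\eqref{split} and~\eqref{indep},
$$
\Pr(G_n\models\varphi_K)=\Pr(Y\models\varphi_K)\,e^{-\lambda}+O(n^{-1/300}).
$$

In $\T_j(t)$, the number of younger children of the root that have degree $m$ is Poisson with mean $\int_0^tme^{-mu}du=1-e^{-mt}$. So the sum of $h_\tau(t)$ over the types with a rich vertex has a positive limit. By~\eqref{mean}, $\lambda\to\infty$, and hence $\Pr(G_n\models\varphi_K)\to0$.

Put $\theta=\Pr(\Po(1)\geq K-m-2)$. The coupling of Step 1 gives $\lambda\leq C\theta\ln n+o(1)$, where $C$ depends only on $m$. In Step 3, each attached tree is trivial with probability $(N'/n)^m$. So with probability $1-O(\eta)$ all vertices of $I$ have degree greater than $m$. A vertex of $Z(G_N)$ can then be rich only through its own attached tree. By independence and Jensen's inequality, increasing $C$ if necessary,
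$$
\Pr(Y\models\varphi_K)\geq\E(1-\theta)^{|Z(G_N)|}-O(\eta)\geq(1-\theta)^{C\ln n}-O(\eta).
$$
Choose $K$ so large that $C\theta-C\ln(1-\theta)<\min\{\varepsilon,1/300\}$. This proves part 1.

\subsection{Monadic sentences}

We show that monadic logic can compare the sizes of sets in $G_n$. The first lemma is an expansion estimate in the spirit of~\cite{MPS}.

\begin{lemma}\label{expand}
There is $\beta>0$ such that, with probability $1-o(1)$, every partition $[n]=S\sqcup Q\sqcup S'$ with no edges between $S$ and $S'$ satisfies $|Q|\geq\beta\min\{|S|,|S'|\}$.
\end{lemma}

\begin{proof}
Fix a partition with $|S|=s\leq s'=|S'|$ and $|Q|=d<\beta s$. Since $m\geq2$, a vertex $v\in S$ sends no edge to $S'$ with probability at most $(|(S\cup Q)\cap[v]|/v)^2$. The numerators $|(S\cup Q)\cap[v]|$, $v\in S$, are distinct elements of $[s+d]$, so their product is at most $(s+d)!/d!$. The same holds for $S'$, and $\prod_{v\notin Q}v\geq(n-d)!$. Hence $S$ and $S'$ are not joined with probability at most
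$$
\left(\frac{(s+d)!\,(s'+d)!}{d!^2\,(n-d)!}\right)^2\leq\binom nd^4\binom{n-d}s^{-2}.
$$
There are $\binom nd\binom{n-d}s$ such partitions. Put $x=(n-d)/s\geq\max\{2,n/(2s)\}$. For given $s$ and $d$, the union bound is at most
$$
\binom nd^5\binom{n-d}s^{-1}\leq(2ex/\beta)^{5\beta s}x^{-s}\leq x^{-s/2},
$$
provided that $\beta$ is small enough. Finally, $\sum_{s\geq1}(s+1)\max\{2,n/(2s)\}^{-s/2}=o(1)$.
\end{proof}

Let $K=\lceil1+1/\beta\rceil$. For vertex sets $A$ and $B$, a {\it bounded flow} from $A$ to $B$ assigns a nonnegative integer $f(u,v)$ to each ordered pair of adjacent vertices. At every vertex $v$, the outflow and the inflow must be at most $K$, and their difference must be $\mathbf 1_A(v)-\mathbf 1_B(v)$. In any graph, the existence of such a flow implies $|A|=|B|$.

The converse holds in a graph with the property of Lemma~\ref{expand}. Give each vertex capacity $K$, with unit supplies on $A$ and unit demands on $B$. A finite cut defines a partition $S\sqcup Q\sqcup S'$ as in the lemma, and its capacity is at least $|A\cap S'|+K|Q|+|B\cap S|$. Since $K|Q|\geq|Q|+\min\{|S|,|S'|\}$, this is at least $|A|=|B|$. The integral max-flow min-cut theorem gives the flow.

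The second lemma lets us encode flows by vertex labels.

\begin{lemma}\label{color}
There is a constant $C$ such that, with probability at least $3/4$, the vertices of $G_n$ can be colored with $C$ colors so that, for every $v$, no out-neighbor of $v$ shares its color with another neighbor of $v$.
\end{lemma}

\begin{proof}
For $i<j\leq m$, let $Q_{ij}$ be the multigraph with one edge for each $v>j$, joining the $i$-th and $j$-th entries in the list of $v$. The expected number of $v$ that produce a given ordered pair $(a,b)$ is at most
$$
\sum_{v>\max\{a,b\}}\frac1{(v-1)(v-2)}\leq\frac2{\sqrt{ab}}.
$$
Let $D\geq3$. A subgraph of $Q_{ij}$ with $q$ edges and minimum degree at least $D$ can be listed, edge by edge, in $q!$ ways. Each listing is a word of length $2q$ in which every letter that occurs does so at least $D$ times. Distinct edges come from independent lists. So the expected number of such subgraphs is at most
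$$
\frac{2^q(2q)!}{q!}\,[z^{2q}]\prod_{a\geq1}\Bigl(1+\sum_{d\geq D}\frac{(z/\sqrt a)^d}{d!}\Bigr).
$$
For $z>0$ the factors decrease in $a$, so the product is at most $e^{\kappa z^2}$, where
$$
\kappa=\int_0^\infty\ln\Bigl(1+\sum_{d\geq D}\frac{y^{-d/2}}{d!}\Bigr)dy.
$$
The integrand is at most $\min\{y^{-1/2},y^{-3/2}\}$. By dominated convergence, $\kappa\to0$ as $D\to\infty$. Taking $z^2=q/\kappa$ bounds the expectation by $(4e\kappa)^q$. Sum over $q\geq1$ and over $i,j$. For large $D$, with probability at least $3/4$, no $Q_{ij}$ has a subgraph of minimum degree at least $D$.

The pairs that need different colors are the edges of the $Q_{ij}$, and the pairs formed by a vertex and an out-neighbor of one of its out-neighbors. On the above event, every set $S$ contains at most $(D\binom m2+m^2)|S|$ such pairs. So a greedy coloring in a degeneracy order uses a bounded number of colors.
\end{proof}

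\noindent{\it Proof of part 2.} Label each vertex with one of $C$ colors, and with a table that assigns a pair of numbers in $\{0,\ldots,K\}$ to each color. For adjacent $u$ and $v$, decode $f(v,u)$ as the first entry in the table of $v$ at the color of $u$, plus the second entry in the table of $u$ at the color of $v$. Consider the sentence saying that there are a labelling and a set $A$ such that $f$ is a bounded flow from $A$ to its complement. It belongs to EMSO, since there are finitely many labels and all sums to be checked are bounded by $K$. It is false for odd $n$.

Given a coloring from Lemma~\ref{color}, every bounded flow can be encoded in this way: $v$ stores $(f(v,u),f(u,v))$ at the color of each out-neighbor $u$, and zeros elsewhere. So for even $n$ the sentence holds with probability at least $3/4-o(1)$. \qed

\medskip\noindent{\it Proof of part 3.} We follow the idea of interpreting arithmetic from~\cite{KaSh,SS}. Courcelle~\cite{Cour} proved that, on finite simple graphs in which every subgraph has at most $m$ times as many edges as vertices, every monadic sentence with quantifiers over edge sets is equivalent to an MSO sentence. The graph $G_n$ is always in this class, so we may quantify over edge sets. We can also quantify over a proper $(m+1)$-coloring, which distinguishes the two directions of each edge. So the existence of a bounded flow is expressible. On the event of Lemma~\ref{expand}, it expresses $|A|=|B|$.

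Using this, we can select a longest path and one of its ends. Identify the vertices of the path with $1,\ldots,\ell$ in order; this order is definable. The relation $y=2x$ says that $\{1,\ldots,x\}$ and $\{x+1,\ldots,y\}$ have equal sizes. The powers of two in $[\ell]$ form the least set that contains $1$ and is closed under doubling. The relation $y=2^x$ says that $y$ is a power of two, and that the set of smaller powers of two has the same size as $\{1,\ldots,x\}$. The {\it tower numbers} $1,2,4,16,\ldots$ in $[\ell]$ form the least set that contains $1$ and is closed under $x\mapsto2^x$.

Let $\mathrm{tw}(x)$ be the number of tower numbers not exceeding $x$. MSO can count modulo $6$ along a linear order. Hence there is an MSO sentence which, on the event of Lemma~\ref{expand}, says that $\mathrm{tw}(\ell)\bmod6\in\{0,1,2\}$.

Since $G_n$ is connected, \eqref{deg} gives $\log_2\log_2n\leq\ell\leq n$ with probability $1-o(1)$. Then $\mathrm{tw}(n)-2\leq\mathrm{tw}(\ell)\leq\mathrm{tw}(n)$. So the sentence has probability $1-o(1)$ when $\mathrm{tw}(n)\equiv2\pmod6$, and probability $o(1)$ when $\mathrm{tw}(n)\equiv5\pmod6$. Each of these conditions holds on arbitrarily long intervals of $n$, and hence infinitely often in every arithmetic progression. \qed

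\section{Discussions}\label{sec:disc}

The obstacle pointed out in~\cite{MZ22} is that the neighborhood of a cycle may change its type infinitely often. Our proof never needs the type to settle. Its law settles (Lemma~\ref{types}), and this suffices because the cycles are nearly Poisson and the trees hanging from them are nearly independent.

For $m\geq2$, Theorems~\ref{main} and~\ref{sharp} leave one natural case undecided. Our EMSO sentence detects only the parity of $n$, as perfect matchings do in uniform attachment multigraphs with $m\geq5$ by a theorem of Acan~\cite{Acan}. The sentence in part 3 of Theorem~\ref{sharp} uses universal set quantifiers. We do not know whether the probability of every EMSO sentence converges along the residue classes of some modulus.

It would also be interesting to know for which preferential attachment models Theorem~\ref{main} holds. In those models the neighborhoods of early vertices have polynomial size, so Lemma~\ref{explore} and Step 3 of Section~\ref{sec:cycles} would need to be replaced.

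\end{document}
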